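\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\uR}{\underline R}
\newcommand{\oR}{\overline R}
\newcommand{\fR}{\mathfrak R}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Relaxation of junction conditions\\ for Hamilton-Jacobi equations without coercivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a junction with $N$ branches, we consider evolution Hamilton-Jacobi equations whose Hamiltonians are only continuous. The junction condition is monotone, and may be discontinuous or take infinite values. For coercive Hamiltonians, Forcadel and Monneau proved that the sub- and super-relaxation operators commute, and that their product gives the effective junction condition.

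We show that these operators commute if and only if $\liminf_{-\infty}H^\beta\le\limsup_{+\infty}H^\alpha$ for all $\alpha\ne\beta$. The same condition is necessary and sufficient for the existence of a continuous solution for all uniformly continuous data, and such a solution is always unique. When the condition fails, the two orders of relaxation are realized by two different extremal solutions. We also prove that the comparison principle is equivalent to a min-max equality for Godunov fluxes. The results extend to multi-dimensional junctions under an equicontinuity assumption in the tangential gradient.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about first order Hamilton-Jacobi equations on a junction. Their study began with convex Hamiltonians and optimal control \cite{ACCT,IMZ}, and the book of Barles and Chasseigne \cite{BC} surveys the field. A condition prescribed at the junction point cannot always be met, so it is imposed weakly: at that point, either the condition or one of the equations holds. One then looks for the effective condition, which weak solutions satisfy strongly.

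For coercive quasi-convex Hamiltonians, Imbert and Monneau \cite{IM1,IM2} showed that effective conditions are described by flux limiters. For a coercive non-convex Hamiltonian on one branch, they were classified by Guerand \cite{G}. Forcadel, Imbert and Monneau \cite{FIM1} expressed them through two semi-relaxation operators $\uR,\oR$ and through the Godunov flux. The closest work to ours is that of Forcadel and Monneau \cite{FM}, which treats $N$ coercive Hamiltonians and a continuous junction function $F_0$. Its main theorem is the identity $\uR\oR F_0=\oR\uR F_0$. The common value is shown there to be the effective condition, and is computed with Godunov fluxes and with Riemann problems. Comparison principles for coercive non-convex Hamiltonians are proved in \cite{LS,BC,FIM2,FIM3} and stated in \cite{FM}.

Coercivity excludes, for instance, linear transport and bounded Hamiltonians. On one branch, Guerand \cite{G} proved a comparison principle without it when $F_0(p)\to\pm\infty$ as $p\to\mp\infty$. She points out the difficulty of adapting her test function to several branches. We know of no relaxation theory without coercivity.

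Our aim is to give such a theory. In the one-dimensional setting of \cite{FM}, we drop both the coercivity of the Hamiltonians and the continuity of $F_0$. The identity $\uR\oR F_0=\oR\uR F_0$ can then fail as soon as $N\ge2$. We compute both sides in all cases, and we give necessary and sufficient conditions for the identity, for the existence of continuous solutions and for the comparison principle. To our knowledge, the last criterion is new even in the coercive case. The proof of the identity is direct, whereas \cite{FM} obtains it by composing Godunov semi-fluxes. Since $F_0$ may be infinite, Kirchhoff conditions are included. Monotone graphs were used as boundary conditions for conservation laws by Andreianov and Sbihi \cite{AS}, and an example is sketched in \cite[Subsection 5.5]{FM}.

Our results have two limitations. In contrast with \cite{LS,FIM3}, the Hamiltonians do not depend on time and space. On multi-dimensional junctions we also need an equicontinuity assumption. It cannot be removed from Theorem \ref{th:ws}, and we do not know whether it can be removed from Theorem \ref{th:wp}.

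\section{Main results}

\subsection{The junction problem}

Let $J$ be the union of $N\ge1$ half-lines $J_\alpha\simeq[0,+\infty)$ glued at $0$, and let $J_\alpha^*=J_\alpha\setminus\{0\}$. For $d\ge0$ we set $\Omega=\R^d\times J$, with points $(x',x)$. The setting of \cite{FM} is $d=0$. Denoting by $D'$ the gradient in $x'$, we study
\begin{equation}\label{eq:HJ}
\left\{\begin{array}{ll}
u_t+H^\alpha(D'u,\partial_\alpha u)=0&\text{for }t>0,\ x\in J_\alpha^*,\ \alpha=1,\dots,N,\\
u_t+F_0(D'u,\partial_1u,\dots,\partial_Nu)=0&\text{for }t>0,\ x=0,\\
u(0,\cdot)=u_0&\text{on }\Omega.
\end{array}\right.
\end{equation}
The datum $u_0$ is always uniformly continuous. We call it a \emph{Riemann datum} if $u_0=p'\cdot x'+p^\alpha x$ on each $\R^d\times J_\alpha$, for some $(p',p)\in\R^d\times\R^N$. Throughout the paper we assume that
\begin{equation}\label{eq:A}
\left\{\begin{array}{ll}
\textbf{(Continuity)}&H^\alpha:\R^d\times\R\to\R\text{ is continuous},\\
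\textbf{(Monotonicity)}&F_0(p',\cdot):\R^N\to[-\infty,+\infty]\text{ is nonincreasing in each variable,}\\
&\text{and is neither identically $+\infty$ nor identically $-\infty$}.
\end{array}\right.
\end{equation}
For example, the Kirchhoff condition $\sum_\alpha\partial_\alpha u=0$ corresponds to $F_0=+\infty$ on $\{\sum p^\alpha<0\}$ and $F_0=-\infty$ elsewhere.

For $d=0$ there is no other assumption. For $d\ge1$, we call a function $K(p',q)$ \emph{tangentially equicontinuous} if $p'\mapsto\arctan K(p',q)$ is uniformly continuous on bounded sets, uniformly in $q$. We then also assume that
\begin{equation}\label{eq:E}
H^1,\dots,H^N\text{ and }F_0\text{ are tangentially equicontinuous.}
\end{equation}
Uniformly continuous functions and functions independent of $p'$ have this property. So do Hamiltonians that are coercive in the normal slope, locally uniformly in $p'$. See also Remark \ref{rem:E}.

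\subsection{The relaxation formula}

In this subsection $p'$ is frozen and omitted. Inequalities between vectors are componentwise. Let $H_{\min}(p)=\min_\alpha H^\alpha(p^\alpha)$ and $H_{\max}(p)=\max_\alpha H^\alpha(p^\alpha)$. The operators of \cite{FIM1,FM} are
$$\uR F(p)=\sup_{q\ge p}\min(F,H_{\min})(q),\qquad \oR F(p)=\inf_{q\le p}\max(F,H_{\max})(q),$$
and we write
$$F^-=\uR\,\oR F_0,\qquad F^+=\oR\,\uR F_0.$$
We need the two nonincreasing hulls $H^\alpha_-(s)=\inf_{(-\infty,s]}H^\alpha$ and $H^\alpha_+(s)=\sup_{[s,+\infty)}H^\alpha$, together with
$$H_-(p)=\max_\alpha H^\alpha_-(p^\alpha),\quad H_+(p)=\min_\alpha H^\alpha_+(p^\alpha),\quad
\ell^\alpha_-=\liminf_{s\to-\infty}H^\alpha(s),\quad \ell^\alpha_+=\limsup_{s\to+\infty}H^\alpha(s).$$
The Godunov flux $G^\alpha(r,s)$ equals $\min_{[r,s]}H^\alpha$ if $r\le s$, and $\max_{[s,r]}H^\alpha$ if $r\ge s$. We set
$$\Phi(p)=\sup_{q\in\R^N}\min\Big\{F_0(q),\min_\alpha G^\alpha(q^\alpha,p^\alpha)\Big\},\qquad
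\Psi(p)=\inf_{q\in\R^N}\max\Big\{F_0(q),\max_\alpha G^\alpha(q^\alpha,p^\alpha)\Big\}.$$
We say that the Hamiltonians are \emph{compatible} if, for every $p'$,
\begin{equation}\tag{C}\label{eq:C}
\ell^\beta_-\le\ell^\alpha_+\quad\text{for all }\alpha\ne\beta.
\end{equation}
This holds if $N=1$. It also holds for coercive Hamiltonians, since then $\ell^\alpha_+=+\infty$.

\begin{Theorem}[The two relaxations]\label{th:relax}
We have
$$F^+=\max(H_-,\Phi),\qquad F^-=\min(H_+,\Psi),\qquad \Phi\le F^-\le F^+\le\Psi.$$
At each $p$, the following alternative holds:
$$\begin{array}{ll}
H_-(p)\le F^-(p)=F^+(p)\le H_+(p)&\text{if }H_-(p)\le H_+(p),\\
F^-(p)=H_+(p)<H_-(p)=F^+(p)&\text{if }H_-(p)>H_+(p).
\end{array}$$
In particular, whatever $F_0$ is, $\uR\,\oR F_0=\oR\,\uR F_0$ everywhere if and only if \eqref{eq:C} holds. In that case we denote this function by $\fR F_0$.
\end{Theorem}

\subsection{Weak and strong viscosity solutions}

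Weak solutions, strong solutions and weak continuity are defined in Subsection \ref{ss:def}. Each of the four functions $\Phi,F^-,F^+,\Psi$ is the effective condition for one class of semi-solutions.

\begin{Theorem}[Effective junction conditions]\label{th:ws}
Let $u$ be upper semi-continuous and $v$ be lower semi-continuous.
\begin{enumerate}[label=(\roman*)]
\item $u$ is a weak $F_0$-subsolution if and only if it is a strong $\Phi$-subsolution. Likewise, $v$ is a weak $F_0$-supersolution if and only if it is a strong $\Psi$-supersolution.
\item If $u$ and $v$ are weakly continuous, the same holds with $F^+$ in place of $\Phi$ and $F^-$ in place of $\Psi$.
\end{enumerate}
\end{Theorem}

Under \eqref{eq:C}, continuous weak $F_0$-solutions are therefore exactly the continuous strong $\fR F_0$-solutions.

\begin{Theorem}[Sharp well-posedness]\label{th:wp}
Problem \eqref{eq:HJ} has at most one continuous weak solution.
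\begin{enumerate}[label=(\roman*)]
\item The following are equivalent: condition \eqref{eq:C} holds; a continuous weak solution exists for every $u_0$; a continuous weak solution exists for every Riemann datum.
\item The following are equivalent: $\Phi=\Psi$; for every $u_0$, each weak subsolution of \eqref{eq:HJ} lies below each weak supersolution; for every Riemann datum, there is only one weak solution.
\end{enumerate}
\end{Theorem}

For Kirchhoff conditions, $\Phi=\Psi$ is equivalent to \eqref{eq:C} by Proposition \ref{pro:B}. The next result holds whether or not \eqref{eq:C} does. Given $u_0$, we consider the following envelopes of semi-solutions of \eqref{eq:HJ}:
$$\begin{array}{ll}
u_{\max}=\sup\{\text{weak subsolutions}\},&\underline u=\sup\{\text{continuous weak subsolutions}\},\\
u_{\min}=\inf\{\text{weak supersolutions}\},&\overline u=\inf\{\text{continuous weak supersolutions}\}.
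\end{array}$$

\begin{Theorem}[Extremal solutions and Riemann problems]\label{th:ext}
These four functions are weak solutions of \eqref{eq:HJ}, and $u_{\min}\le\underline u\le\overline u\le u_{\max}$. The function $\underline u$ is the least strong $F^+$-supersolution, and $\overline u$ is the greatest strong $F^-$-subsolution. For the Riemann datum with slopes $(p',p)$, we have at $x=0$
$$\begin{array}{ll}
u_{\min}=p'\cdot x'-t\,\Psi(p',p),&\underline u=p'\cdot x'-t\,F^+(p',p),\\
u_{\max}=p'\cdot x'-t\,\Phi(p',p),&\overline u=p'\cdot x'-t\,F^-(p',p).
\end{array}$$
\end{Theorem}

It follows that two junction functions produce the same $\underline u$ for all data if and only if they have the same $F^+$.

\paragraph{Organization of the paper.}
Section \ref{s:relax} contains the proof of Theorem \ref{th:relax} and the properties of the relaxed functions. In Section \ref{s:visc} we study critical slopes, which may now be infinite, and we prove Theorem \ref{th:ws}. The comparison principle is the subject of Section \ref{s:comp}. Theorems \ref{th:wp} and \ref{th:ext} are proved in Section \ref{s:ext}, which ends with examples.

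\section{Godunov fluxes and the relaxation operators}\label{s:relax}

Our assumptions, as well as \eqref{eq:C}, are invariant under the change
$$u\to-u,\qquad H^\alpha(p',s)\to-H^\alpha(-p',-s),\qquad F_0(p',p)\to-F_0(-p',-p).$$
It exchanges sub- and supersolutions. It also exchanges the members of the pairs $(\uR,\oR)$, $(H_-,H_+)$, $(\ell^\alpha_-,\ell^\alpha_+)$, $(\Phi,\Psi)$ and $(F^-,F^+)$. The words ``by symmetry'' refer to this change.

\subsection{Proof of Theorem \ref{th:relax}}

The flux $G^\alpha(r,s)$ is continuous, nondecreasing in $r$ and nonincreasing in $s$. It satisfies $G^\alpha(s,s)=H^\alpha(s)$, $\inf_rG^\alpha(r,s)=H^\alpha_-(s)$ and $\sup_rG^\alpha(r,s)=H^\alpha_+(s)$. Hence
\begin{equation}\label{eq:basic}
\min(F_0,H_{\min})\le\Phi\le H_+,\qquad H_-\le\Psi\le\max(F_0,H_{\max}).
\end{equation}
For $\lambda\in\R$ and $p\in\R^N$, we define $\pi=\pi_\lambda(p)$ by
$$\pi^\alpha=\sup\{s\le p^\alpha:\ H^\alpha(s)\le\lambda\}\in[-\infty,p^\alpha].$$
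If $\pi^\alpha$ is finite, then $H^\alpha(\pi^\alpha)\le\lambda$. For a real number $r^\alpha$ we have the equivalence
\begin{equation}\label{eq:pi}
r^\alpha\ge\pi^\alpha\text{ and }H^\alpha(r^\alpha)>\lambda\quad\Longleftrightarrow\quad H^\alpha>\lambda\text{ on }[r^\alpha,\max(r^\alpha,p^\alpha)].
\end{equation}

\begin{Lemma}[Level sets of $\Phi$]\label{lem:level}
We have $\Phi(p)\le\lambda$ if and only if $\min(F_0,H_{\min})(r)\le\lambda$ for all $r\in\R^N$ such that $r\ge\pi_\lambda(p)$.
\end{Lemma}

\begin{proof}
If $r\ge\pi$ and $\min(F_0,H_{\min})(r)>\lambda$, then \eqref{eq:pi} gives $G^\alpha(r^\alpha,p^\alpha)>\lambda$ for all $\alpha$. Hence $\Phi(p)>\lambda$.

Conversely, let $q$ satisfy $F_0(q)>\lambda$ and $G^\alpha(q^\alpha,p^\alpha)>\lambda$ for all $\alpha$. If $q^\alpha\le p^\alpha$, take $r^\alpha=q^\alpha$. Otherwise, let $r^\alpha$ be a maximum point of $H^\alpha$ on $[p^\alpha,q^\alpha]$. The right-hand side of \eqref{eq:pi} holds in both cases, so $r\ge\pi$ and $H_{\min}(r)>\lambda$. Finally $F_0(r)\ge F_0(q)>\lambda$, because $r\le q$.
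\end{proof}

\begin{proof}[Proof of Theorem \ref{th:relax}]
\textbf{Step 1: the formulas for $F^\pm$.}
If $\lambda>F^+(p)$, there is $q\le p$ with $H_{\max}(q)\le\lambda$ and $\uR F_0(q)\le\lambda$. Then $H_-(p)\le\lambda$ and $q\le\pi_\lambda(p)$, so Lemma \ref{lem:level} gives $\Phi(p)\le\lambda$.

If $\lambda>\max(H_-,\Phi)(p)$, then $\pi=\pi_\lambda(p)$ is finite and $H_{\max}(\pi)\le\lambda$. The lemma gives $\uR F_0(\pi)\le\lambda$, so $F^+(p)\le\lambda$. This proves $F^+=\max(H_-,\Phi)$. The formula for $F^-$ follows by symmetry.

\smallskip\noindent\textbf{Step 2: $\Phi\le\Psi$.}
Otherwise there are $q,r$ with $F_0(q)>F_0(r)$ and $G^\alpha(q^\alpha,p^\alpha)>G^\alpha(r^\alpha,p^\alpha)$ for all $\alpha$. The latter inequalities force $q\ge r$, which contradicts the former. With \eqref{eq:basic}, we deduce $\Phi\le F^-$ and $F^+\le\Psi$.

\smallskip\noindent\textbf{Step 3: the alternative.}
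If $H_-(p)>H_+(p)$, then \eqref{eq:basic} and Step 1 give $F^+(p)=H_-(p)$ and $F^-(p)=H_+(p)$.

If $H_-(p)\le H_+(p)$, then \eqref{eq:basic} and Steps 1 and 2 give $H_-\le F^+\le F^-\le H_+$ at $p$. Suppose that $F^+(p)<\lambda<F^-(p)$ for some $\lambda$. Then $H^\alpha_-(p^\alpha)<\lambda<H^\alpha_+(p^\alpha)$ for each $\alpha$, so there is $q$ with $G^\alpha(q^\alpha,p^\alpha)=\lambda$ for all $\alpha$. If $F_0(q)\ge\lambda$, we get $\Phi(p)\ge\lambda>F^+(p)$. If $F_0(q)\le\lambda$, we get $\Psi(p)\le\lambda<F^-(p)$. Both contradict Step 1.

Finally, $H^\alpha_-\le H^\alpha_+$, $\sup H^\beta_-=\ell^\beta_-$ and $\inf H^\alpha_+=\ell^\alpha_+$. Since $p^\alpha$ and $p^\beta$ are independent for $\alpha\neq\beta$, the inequality $H_-\le H_+$ holds on $\R^N$ exactly when \eqref{eq:C} does.
\end{proof}

\begin{Remark}
If $F_0(q)=G^\alpha(q^\alpha,p^\alpha)=\lambda$ for all $\alpha$, then $\Phi(p)=\Psi(p)=\lambda$. This is the Godunov relaxation of \cite{FM}. Moreover $\oR\max(F_0,H_-)=\oR F_0$, because $H_-\le H_{\max}$. Under \eqref{eq:C} we thus have $\fR F_0=\fR\max(F_0,H_-)\ge H_-$, so Theorem \ref{th:relax} contains the whole of \cite[Theorem 2.1]{FM}.
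\end{Remark}

\subsection{Properties of the relaxed functions}

Let $\mathbf 1=(1,\dots,1)$. The semi-continuous envelopes of $F_0$ in the variable $p$ are
$$F_{0*}(p)=\lim_{\e\downarrow0}F_0(p+\e\mathbf 1),\qquad F_0^*(p)=\lim_{\e\downarrow0}F_0(p-\e\mathbf 1).$$

\begin{Lemma}[Regularity and invariance]\label{lem:reg}
\begin{enumerate}[label=(\roman*)]
\item The functions $\Phi,\Psi,F^\pm$ are real-valued, continuous in $(p',p)$ and nonincreasing in $p$. These functions, as well as $\ell^\alpha_\pm$, are tangentially equicontinuous.
\item $\Phi$ and $\Psi$ are unchanged when $F_0$ is replaced by $F_{0*}$ or $F_0^*$.
\item $\uR F^-=F^-$ and $\oR F^+=F^+$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Since $F_0$ is not identically $-\infty$ or $+\infty$, we have $\Phi>-\infty$ and $\Psi<+\infty$. All four functions are then finite by Theorem \ref{th:relax}. They inherit their monotonicity from $G^\alpha$. They also inherit continuity in $p$ from the bound
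$$|G^\alpha(r,s_1)-G^\alpha(r,s_2)|\le\operatorname{osc}_{[s_1,s_2]}H^\alpha,$$
which is uniform in $r$. As $\arctan$ commutes with suprema and infima, the modulus in \eqref{eq:E} passes to $G^\alpha$, $H_\pm$, $\ell^\alpha_\pm$, $\Phi$, $\Psi$ and $F^\pm$. Joint continuity follows.

(ii) This follows from $F_{0*}(q)\le F_0(q)\le F_0^*(q)\le F_{0*}(q-\e\mathbf 1)$ and the continuity of $G^\alpha$.

(iii) For nonincreasing $F$ we have $\min(F,H_{\min})\le\uR F\le F$. Hence $\min(\uR F,H_{\min})=\min(F,H_{\min})$, and so $\uR\,\uR F=\uR F$. We take $F=\oR F_0$, and obtain the other identity by symmetry.
\end{proof}

\begin{Proposition}[A sufficient condition for the min-max equality]\label{pro:B}
Assume that, for all $p'$, $q$ and $\beta$,
\begin{equation}\label{eq:B}
\lim_{s\to-\infty}F_0(q+se_\beta)\ge\ell^\beta_-,\qquad\lim_{s\to+\infty}F_0(q+se_\beta)\le\ell^\beta_+,
\end{equation}
where $(e_\beta)$ is the canonical basis of $\R^N$. Then $\Phi=F^-$ and $\Psi=F^+$. Hence $\Phi=\Psi$ if and only if \eqref{eq:C} holds.
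\end{Proposition}

\begin{proof}
Let $\lambda<\min(H_-,H_+)(p)$. Since $\lambda<H_+(p)$, there is $q$ with $G^\alpha(q^\alpha,p^\alpha)>\lambda$ for all $\alpha$. For some $\beta$ we have $\lambda<H^\beta_-(p^\beta)\le\ell^\beta_-$. We can therefore decrease $q^\beta$ until $F_0(q)>\lambda$, while keeping $G^\beta(q^\beta,p^\beta)>\lambda$. Thus $\Phi\ge\min(H_-,H_+)$. In both cases of the alternative of Theorem \ref{th:relax}, this gives $\Phi=F^-$. The other identity follows by symmetry.
\end{proof}

Kirchhoff conditions always satisfy \eqref{eq:B}. The hypotheses of the comparison principles in \cite[Theorem 6.1]{FM} and in \cite{G} imply both \eqref{eq:B} and \eqref{eq:C}.

\begin{Remark}[The assumption on $F_0$ when $d\ge1$]\label{rem:E}
We use the tangential equicontinuity of $F_0$ only to obtain that of $\Phi$ and $\Psi$. It is not needed if, locally uniformly in $p'$, the $H^\alpha$ are coercive and $F_0$ is a continuous real function tending to $+\infty$ as $\min_\alpha p^\alpha\to-\infty$. Indeed, $\Phi=\Psi$ by Proposition \ref{pro:B}. For bounded $p'$ and any level $\Lambda$, only the $q$ in a fixed compact set contribute to $\min(\Psi,\Lambda)$, and $F_0$ is uniformly continuous there.
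\end{Remark}

\section{Viscosity solutions and relaxation}\label{s:visc}

\subsection{Weak and strong solutions}\label{ss:def}

We write $\xi=(t,x')$. Test functions are continuous, and are $C^1$ on each closed branch. As usual, it is equivalent to work with semi-differentials. At a point $(\bar\xi,0)$, the superdifferential $D^+u$ is the set of $(-\lambda,p',p)\in\R\times\R^d\times\R^N$ such that
$$u(\xi,x)\le u(\bar\xi,0)+(-\lambda,p')\cdot(\xi-\bar\xi)+p^\alpha x+o(|\xi-\bar\xi|+x)\quad\text{for }x\in J_\alpha\text{ and all }\alpha.$$
We set $D^-v=-D^+(-v)$.

\begin{Definition}[Weak and strong solutions]
Let $u$ be real-valued and upper semi-continuous, and let it be a viscosity subsolution of the first line of \eqref{eq:HJ}. It is a \emph{weak $F_0$-subsolution} if
$$\min(F_{0*},H_{\min})(p',p)\le\lambda\quad\text{for all }(-\lambda,p',p)\in D^+u(\xi,0),\ t>0.$$
It is a \emph{strong $F$-subsolution} if instead $F(p',p)\le\lambda$ for all such elements. Weak and strong supersolutions are lower semi-continuous, and are defined with $D^-$ and the inequalities $\max(F_0^*,H_{\max})\ge\lambda$ and $F\ge\lambda$.

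A subsolution \emph{of the Cauchy problem} \eqref{eq:HJ} satisfies in addition $u(0,\cdot)\le u_0$, and $u-u_0$ is bounded above on $[0,T]\times\Omega$ for each $T$. The conditions for supersolutions are symmetric. A locally bounded function $u$ is a solution if $u^*$ is a subsolution and $u_*$ is a supersolution.
\end{Definition}

As in \cite{IM1}, an upper semi-continuous function $u$ is \emph{weakly continuous} if
$$u(\xi,0)=\limsup_{(\zeta,y)\to(\xi,0),\ y\in J_\alpha^*}u(\zeta,y)\quad\text{for all $\alpha$ and all $\xi$ with $t>0$.}$$
For lower semi-continuous functions we use $\liminf$ instead.

Increasing $p$ preserves membership in $D^+u(\xi,0)$. As observed in \cite{FIM1,FM}, this implies that for continuous $F$,
\begin{equation}\label{eq:semi}
\begin{array}{l}
\text{weak $F$-subsolutions are strong $\uR F$-subsolutions,}\\
\text{weak $F$-supersolutions are strong $\oR F$-supersolutions.}
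\end{array}
\end{equation}

\subsection{Critical slopes}

Assertion (ii) below is a version of results in \cite[Lemmas 2.9 and 2.10]{IM1}, \cite{LS} and \cite{FIM2}. Those works use coercivity to keep the slopes of subsolutions finite. Assertions (iii) and (iv) handle infinite slopes.

\begin{Lemma}[Finite and infinite critical slopes]\label{lem:slopes}
Let $u$ be an upper semi-continuous subsolution of the first line of \eqref{eq:HJ}. Let $B\subset(0,+\infty)\times\R^d$ be a closed ball with center $\bar\xi$, and let $\phi\in C^1(B)$. Assume that $\bar\xi$ is the only maximum point of $u(\cdot,0)-\phi$ on $B$. Write $D\phi(\bar\xi)=(-\lambda,p')$ and set
$$U(x)=\max_B\big(u(\cdot,x)-\phi\big)-\big(u(\bar\xi,0)-\phi(\bar\xi)\big),\qquad
\underline a^\alpha=\liminf_{J^*_\alpha\ni x\to0}\frac{U(x)}x,\qquad a^\alpha=\limsup_{J^*_\alpha\ni x\to0}\frac{U(x)}x.$$
Then the following holds, where $H^\alpha$ and $\ell^\alpha_\pm$ are evaluated at $p'$.
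\begin{enumerate}[label=(\roman*)]
\item If $q\in\R^N$ and $q\ge a$, then $(-\lambda,p',q)\in D^+u(\bar\xi,0)$.
\item $H^\alpha\le\lambda$ on $[\underline a^\alpha,a^\alpha]\cap\R$.
\item If $a^\alpha=+\infty$, then $\ell^\alpha_+\le\lambda$.
\item If $a^\alpha=-\infty$ and $u$ is weakly continuous, then $\ell^\alpha_-\le\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The function $U$ is upper semi-continuous and $U(0)=0$. Assertion (i) follows from the inequality $u(\xi,x)\le u(\bar\xi,0)+\phi(\xi)-\phi(\bar\xi)+U(x)$. For the other assertions, we fix a branch $\alpha$ and a number $\mu>\lambda$. It suffices to prove them with $\mu$ in place of $\lambda$.

\smallskip\noindent\textbf{Step 1: an inequality for $U$.}
We claim that there is $\delta>0$ such that
\begin{equation}\label{eq:key}
0<x<\delta,\quad U(x)>-\delta,\quad s\in D^+U(x)\qquad\Longrightarrow\qquad H^\alpha(p',s)\le\mu.
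\end{equation}
If not, there are $x_n\to0^+$ and $s_n\in D^+U(x_n)$ with $\liminf U(x_n)\ge0$ and $H^\alpha(p',s_n)>\mu$. Let $\xi_n$ realize the maximum in $U(x_n)$. By upper semi-continuity, every limit point of $(\xi_n)$ maximizes $u(\cdot,0)-\phi$, so $\xi_n\to\bar\xi$. Write $D\phi(\xi_n)=(-\lambda_n,p_n')$. For large $n$ we have $(-\lambda_n,p_n',s_n)\in D^+u(\xi_n,x_n)$, and hence $H^\alpha(p_n',s_n)\le\lambda_n$. Since $(\lambda_n,p_n')\to(\lambda,p')$, assumption \eqref{eq:E} gives $\limsup H^\alpha(p',s_n)\le\lambda$. This is a contradiction.

\smallskip\noindent\textbf{Step 2: proof of (ii).}
Let $\underline a^\alpha<s<a^\alpha$. Choose $y<\delta$ with $|s|y<\delta$ and $U(y)<sy$. The maximum of $U(x)-sx$ on $[0,y]$ is positive, so it is attained at an interior point. There \eqref{eq:key} applies and gives $H^\alpha(s)\le\mu$. By continuity, this proves (ii) when $\underline a^\alpha<a^\alpha$.

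If $\underline a^\alpha=a^\alpha=s\in\R$, then $U(x)=sx+o(x)$. Fix $\e>0$ and consider $U(x)-sx-\e(x-y)^2/y$ on $[0,2y]$, for small $y$. This function is $o(y)$ at $x=y$, and is $-\e y+o(y)$ at both endpoints. Its maximum is thus interior, and \eqref{eq:key} gives $H^\alpha(\tilde s)\le\mu$ for some $\tilde s$ with $|\tilde s-s|\le2\e$. We let $\e\to0$.

\smallskip\noindent\textbf{Step 3: proof of (iii).}
Fix $y\in(0,\delta)$. For every $s>\max(0,U(y)/y)$, the function $U(x)-sx$ has a positive maximum on $[0,y]$. It is attained at an interior point where $U>0$. Hence $H^\alpha(s)\le\mu$ for all large $s$.

\smallskip\noindent\textbf{Step 4: proof of (iv).}
Fix $s\in\R$, and then $y>0$ such that $U(x)-sx\le-x$ on $[0,y]$. For $\kappa>0$, let $m_\kappa$ be the maximum of $U(x)-sx-\kappa/x$ on $(0,y]$, attained at $x_\kappa$. Weak continuity gives $\limsup_{x\to0^+}U(x)=0$, so $m_\kappa\to0$ as $\kappa\to0$. Since $m_\kappa\le-x_\kappa$, we get $x_\kappa\to0$, and then $U(x_\kappa)\to0$. For small $\kappa$, \eqref{eq:key} gives $H^\alpha(s-\kappa/x_\kappa^2)\le\mu$. Thus $H^\alpha_-(s)\le\mu$ for every $s$, that is, $\ell^\alpha_-\le\mu$.
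\end{proof}

\subsection{Proof of Theorem \ref{th:ws}}

By symmetry, we only consider subsolutions. Since $\min(F_{0*},H_{\min})\le\Phi\le F^+$, strong $\Phi$-subsolutions and strong $F^+$-subsolutions are weak $F_0$-subsolutions.

Conversely, let $u$ be a weak $F_0$-subsolution and let $(-\lambda,p',p)\in D^+u(\bar\xi,0)$. Near $(\bar\xi,0)$, we can bound the remainder in the definition of $D^+u$ by $\rho(|\xi-\bar\xi|)+\rho(x)$, for some $C^1$ function $\rho$ with $\rho(0)=\rho'(0)=0$. We apply Lemma \ref{lem:slopes} on a small ball, with
$$\phi(\xi)=(-\lambda,p')\cdot(\xi-\bar\xi)+\rho(|\xi-\bar\xi|)+|\xi-\bar\xi|^2.$$
We have $U(x)\le p^\alpha x+\rho(x)$ near $0$, so $a\le p$. For each $\alpha$, either $a^\alpha=-\infty$ or $H^\alpha(a^\alpha)\le\lambda$. Hence $a\le\pi_\lambda(p)$. By Lemma \ref{lem:slopes}(i), every $r\in\R^N$ with $r\ge\pi_\lambda(p)$ satisfies $\min(F_{0*},H_{\min})(r)\le\lambda$. Lemma \ref{lem:level} applied to $F_{0*}$, together with Lemma \ref{lem:reg}(ii), gives $\Phi(p)\le\lambda$. This proves (i).

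Assume now that $u$ is weakly continuous. If $a^\alpha$ is finite, then $H^\alpha_-(p^\alpha)\le H^\alpha(a^\alpha)\le\lambda$. If $a^\alpha=-\infty$, then $H^\alpha_-(p^\alpha)\le\ell^\alpha_-\le\lambda$. Therefore $F^+(p)=\max(H_-,\Phi)(p)\le\lambda$, which proves (ii).\qed

\section{Comparison principle}\label{s:comp}

We write $\langle x'\rangle=(1+|x'|^2)^{1/2}$, and begin with standard barriers.

\begin{Lemma}[Barriers]\label{lem:bar}
Let $F(p',p)$ be real-valued, continuous and nonincreasing in $p$. Let $u$ be a strong $F$-subsolution of the Cauchy problem.
\begin{enumerate}[label=(\roman*)]
\item Let $w\ge u_0$ be a time-independent test function with bounded gradient. If $H^\alpha(Dw)\ge\lambda$ on each branch and $F(Dw)\ge\lambda$ at $x=0$, then $u\le w-\lambda t$.
\item There is a modulus $\omega$ of at most linear growth, independent of $u$, such that $u\le u_0+\omega(t)$. The supremum of all such subsolutions is at least $u_0-\omega(t)$.
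\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Otherwise there are $T,\eta>0$ such that, for all small $\kappa>0$, the function
$$u-w+\lambda t-\frac\eta{T-t}-\kappa(\langle x'\rangle+x)$$
has a positive maximum on $[0,T)\times\Omega$. It is attained at a positive time. There we get $\eta/T^2+K(Dw+O(\kappa))\le\lambda$, where $K$ is $F$ or one of the $H^\alpha$. This is impossible for small $\kappa$, since $K$ is uniformly continuous on bounded sets.

(ii) Extend the restriction of $u_0$ to each branch evenly in $x$, and mollify it into $w^\alpha$. The functions $w^\alpha+w^1(\cdot,0)-w^\alpha(\cdot,0)$ agree at $x=0$. After adding a constant, we obtain for each $\delta>0$ a test function $w_\delta$ with bounded gradient and $u_0\le w_\delta\le u_0+\delta$. Let $C_\delta$ bound $|H^\alpha(Dw_\delta)|$ and $|F(Dw_\delta)|$. Then $u\le w_\delta+C_\delta t$ by (i), and $w_\delta-\delta-C_\delta t$ is a strong $F$-subsolution. We take $\omega(t)=\inf_\delta(\delta+C_\delta t)$.
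\end{proof}

\begin{Theorem}[Comparison principle]\label{th:comp}
Let $u$ and $v$ be a subsolution and a supersolution of the Cauchy problem, with the same datum $u_0$, in one of the following senses:
\begin{enumerate}[label=(\alph*)]
\item $u$ is a weakly continuous weak $F_0$-subsolution, and $v$ is a strong $F^+$-supersolution;
\item $u$ is a strong $F^-$-subsolution, and $v$ is a weakly continuous weak $F_0$-supersolution;
\item condition \eqref{eq:C} holds, $u$ is a strong $\fR F_0$-subsolution, and $v$ is a strong $\fR F_0$-supersolution.
\end{enumerate}
Then $u\le v$. In particular, continuous weak subsolutions lie below continuous weak supersolutions.
\end{Theorem}

The idea of reducing to a stationary problem in one variable is due to Lions and Souganidis \cite{LS}; see also \cite{BC,FIM2,FIM3}. Their blow-ups use Lipschitz bounds that are not available here, so we use Lemma \ref{lem:slopes} instead.

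\begin{proof}
The last assertion follows from (a), Theorem \ref{th:ws}(ii) and $F^-\le F^+$. Case (b) follows from (a) by symmetry. In cases (a) and (c), $u$ is a strong subsolution and $v$ is a strong supersolution for the same function $F:=F^+$. Assume that $u>v$ at some point with $t<T$.

\smallskip\noindent\textbf{Step 1: doubling the tangential variables.}
Let $\xi=(t,x')$ and $\zeta=(\tau,y')$ with $t,\tau\in[0,T)$, and let $x,y$ lie on a common branch. For $\e,\kappa\in(0,1]$ we set
$$\Theta(\xi,\zeta,x,y)=u(\xi,x)-v(\zeta,y)-\frac{|\xi-\zeta|^2}{2\e}-\frac\eta{T-t}-\frac\eta{T-\tau}-\kappa\langle x'\rangle,\qquad M=\sup_{x=y}\Theta.$$
We fix $\eta,m>0$ such that $M\ge2m$ for all $\e$ and all small $\kappa$. By Lemma \ref{lem:bar} and the uniform continuity of $u_0$, after enlarging $\omega$,
\begin{equation}\label{eq:mod}
u(\xi,x)-v(\zeta,y)\le\omega(t)+\omega(\tau)+\omega(|x'-y'|+|x-y|).
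\end{equation}
Hence $M$ is finite. On $\{\Theta\ge m,\ |x-y|\le1\}$, the four penalization terms are bounded independently of $\e$ and $\kappa$. Using \eqref{eq:mod} again, we fix $\e$ and $r_0\in(0,1)$, independently of $\kappa$, so that $t,\tau\ge r_0$ on
$$\mathcal S=\{\Theta\ge m,\ |x-y|\le r_0\}.$$
At points of $\mathcal S$ we define
$$-\lambda_1=\frac{t-\tau}\e+\frac\eta{(T-t)^2},\quad-\lambda_2=\frac{t-\tau}\e-\frac\eta{(T-\tau)^2},\quad p_2'=\frac{x'-y'}\e,\quad p_1'=p_2'+\kappa D\langle x'\rangle.$$
These quantities are bounded independently of $\kappa$. We have $|p_1'-p_2'|\le\kappa$ and $\lambda_2-\lambda_1\ge2\gamma$, where $\gamma=\eta/T^2$. By tangential equicontinuity, we can now fix $\kappa$ so small that, at every point of $\mathcal S$ and for every $q$,
\begin{equation}\label{eq:transfer}
K(p_2',q)\ge\lambda_2\quad\Longrightarrow\quad K(p_1',q)\ge\lambda_1+\gamma,\qquad\text{for }K=H^\alpha,\ \ell^\alpha_-,\ F.
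\end{equation}

\smallskip\noindent\textbf{Step 2: $M$ is attained at $x=y=0$.}
Let $M_0=\sup_{x=y=0}\Theta$, and suppose that $\max(m,M_0)<M'<M$ for some $M'$. Choose a branch $\alpha$ on which $\Theta>M'$ at some point with $x=y$. For $\sigma\in(0,1]$ and $\nu>0$, we maximize
$$\Theta-\frac{(x-y)^2}{2\sigma}-\nu x,\qquad x,y\in J_\alpha.$$
For $\nu$ small, independently of $\sigma$, the maximum exists and exceeds $M'$. By \eqref{eq:mod}, a maximum point satisfies $(x-y)^2\le C\sigma$. It therefore belongs to $\mathcal S$ for small $\sigma$, and $(\xi,\zeta)$ stays in a compact set independent of $\sigma$ and $\nu$.

If $xy=0$ along a sequence $\sigma\to0$, with arbitrary small $\nu$, then $x,y\to0$. Upper semi-continuity then gives $M_0\ge M'$, which is false. We can thus fix $\sigma$ such that $x,y>0$ for all small $\nu$. With $s=(x-y)/\sigma$, the viscosity inequalities and \eqref{eq:transfer} give
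$$H^\alpha(p_1',s+\nu)\le\lambda_1,\qquad H^\alpha(p_1',s)\ge\lambda_1+\gamma.$$
Since $(p_1',s)$ remains bounded as $\nu\to0$, this is a contradiction. Hence $M=M_0$. By compactness, this supremum is attained at some point $(\bar\xi,\bar\zeta,0,0)\in\mathcal S$.

\smallskip\noindent\textbf{Step 3: reduction to one variable.}
From now on, $\lambda_i$ and $p_i'$ are evaluated at this point. With $z=(\bar\xi+\bar\zeta)/2$, we set
$$\phi(\xi)=\frac{|\xi-z|^2}\e+\frac\eta{T-t}+\kappa\langle x'\rangle+|\xi-\bar\xi|^2,\qquad
\psi(\zeta)=-\frac{|\zeta-z|^2}\e-\frac\eta{T-\tau}-|\zeta-\bar\zeta|^2.$$
Then $D\phi(\bar\xi)=(-\lambda_1,p_1')$ and $D\psi(\bar\zeta)=(-\lambda_2,p_2')$. Since $|\xi-\zeta|^2\le2|\xi-z|^2+2|\zeta-z|^2$, we have
\begin{equation}\label{eq:split}
\big(u(\xi,x)-\phi(\xi)\big)-\big(v(\zeta,x)-\psi(\zeta)\big)\le M-|\xi-\bar\xi|^2-|\zeta-\bar\zeta|^2,
\end{equation}
with equality at $(\xi,\zeta,x)=(\bar\xi,\bar\zeta,0)$. So Lemma \ref{lem:slopes} applies to $(u,\phi)$, and its symmetric version applies to $(v,\psi)$ on a small ball $B'$ centered at $\bar\zeta$. The latter concerns
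$$V(x)=\min_{B'}\big(v(\cdot,x)-\psi\big)-\big(v(\bar\zeta,0)-\psi(\bar\zeta)\big).$$
By \eqref{eq:split}, $U\le V$ on $J$. Let $b^\alpha\le\overline b^\alpha$ be the lower and upper limits of $V(x)/x$ as $x\to0$ in $J_\alpha^*$. Put $\lambda=\lambda_1$ and $\mu=\lambda_1+\gamma$, and evaluate all functions at $p_1'$. The lemma and \eqref{eq:transfer} give, for $q\in\R^N$,
\begin{align}
F(q)\le\lambda&\ \text{ if }q\ge a,&F(q)\ge\mu&\ \text{ if }q\le b,\label{eq:1}\\
H^\alpha\le\lambda&\ \text{ on }[\underline a^\alpha,a^\alpha]\cap\R,&H^\alpha\ge\mu&\ \text{ on }[b^\alpha,\overline b^\alpha]\cap\R,\label{eq:2}\\
\ell^\alpha_+\le\lambda&\ \text{ if }a^\alpha=+\infty,&\ell^\alpha_-\ge\mu&\ \text{ if }b^\alpha=-\infty.\label{eq:3}
\end{align}
Since $U\le V$, we have $\underline a^\alpha\le b^\alpha$ and $a^\alpha\le\overline b^\alpha$. If $b^\alpha<a^\alpha$, the interval $(b^\alpha,a^\alpha)$ would lie in both sets of \eqref{eq:2}, which is impossible. Therefore $a\le b$.

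\smallskip\noindent\textbf{Step 4: infinite slopes and conclusion.}
We claim that
\begin{equation}\label{eq:4}
a^\beta=-\infty\quad\Longrightarrow\quad\ell^\beta_-\le\lambda.
\end{equation}
In case (a), this is Lemma \ref{lem:slopes}(iv). In case (c), suppose first that $a^\alpha=+\infty$ for some $\alpha$. Then $\alpha\ne\beta$, and $\ell^\beta_-\le\ell^\alpha_+\le\lambda$ by \eqref{eq:C} and \eqref{eq:3}. If no $a^\alpha$ equals $+\infty$, there are real vectors $q\ge a$ with $q^\beta$ arbitrarily negative. They satisfy $H^\beta_-(q^\beta)\le F(q)\le\lambda$, and \eqref{eq:4} follows.

By \eqref{eq:3}, \eqref{eq:4} and $a\le b$, no $b^\beta$ equals $-\infty$. If no $a^\alpha$ equals $+\infty$, there is a real vector $q$ with $a\le q\le b$, and this contradicts \eqref{eq:1}. Hence some $a^\alpha$ equals $+\infty$. We choose a real vector $q\le b$ as follows.
\begin{itemize}
\item If $a^\beta$ is finite, we take $q^\beta=a^\beta$. Then $H^\beta_-(q^\beta)\le\lambda$ by \eqref{eq:2}.
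\item If $a^\beta=-\infty$, we take any real $q^\beta\le b^\beta$. Then $H^\beta_-(q^\beta)\le\lambda$ by \eqref{eq:4}.
\item If $a^\beta=+\infty$, then $b^\beta=+\infty$. By \eqref{eq:3}, we can take $q^\beta$ so large that $H^\beta_-(q^\beta)\le H^\beta_+(q^\beta)<\mu$.
\end{itemize}
Then $H_-(q)<\mu$. The third case occurs, so we also have $H_+(q)<\mu$. Theorem \ref{th:relax} gives $F(q)\le\max(H_-,H_+)(q)<\mu$, which contradicts \eqref{eq:1}.
\end{proof}

\section{Extremal solutions and Riemann problems}\label{s:ext}

We use the classical stability properties of weak solutions for a continuous real-valued junction function, as in \cite{IM1}. Half-relaxed limits of locally bounded weak sub- or supersolutions are again such, if the Hamiltonians converge locally uniformly. The upper semi-continuous envelope of a locally bounded supremum of weak subsolutions is a weak subsolution. Neither fact needs coercivity: the contact points with a test function converge, and at each of them one of the $N+1$ inequalities in the weak junction condition holds.

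By Theorem \ref{th:ws}(i) and \eqref{eq:basic}, weak $F_0$-subsolutions coincide with weak $\Phi$-subsolutions. Since $\Phi$ is continuous, they enjoy these properties too.

\subsection{Existence}

\begin{Proposition}[Perron solutions]\label{pro:perron}
The functions $u_{\max}$ and $u_{\min}$ are weak solutions of \eqref{eq:HJ}. If \eqref{eq:C} holds, there is a continuous weak solution.
\end{Proposition}

\begin{proof}
We follow Ishii's method \cite{I}. By Theorem \ref{th:ws}(i) and Lemma \ref{lem:bar}, $|u_{\max}-u_0|\le\omega(t)$. By stability, $u_{\max}^*$ is a weak subsolution, so it equals $u_{\max}$.

Suppose that a test function $\varphi$ touches $(u_{\max})_*$ from below at a point $X_0$ with $t>0$, and violates the weak supersolution inequality there. If $X_0$ lies on $\{x=0\}$, then \eqref{eq:basic} and $\Phi\le\Psi$ give $\varphi_t+\max(\Phi,H_{\max})(D\varphi)<0$ at $X_0$. Thus, wherever $X_0$ lies, the function $\tilde\varphi=\varphi+\delta-\gamma|X-X_0|^2$ is a strong $\Phi$-subsolution near $X_0$ for small $\gamma>0$. For small $\delta>0$, replacing $u_{\max}$ by $\max(u_{\max},\tilde\varphi)$ in a small ball produces a weak subsolution which exceeds $u_{\max}$ somewhere. This is a contradiction, so $u_{\max}$ is a weak solution. By symmetry, so is $u_{\min}$.

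Assume \eqref{eq:C}, and let $F=\fR F_0$. By Lemma \ref{lem:reg}, $F$ satisfies our assumptions on junction functions, and $\uR F=F=\oR F$. The first part of the proof gives a weak $F$-solution $w$, which is a strong $F$-solution by \eqref{eq:semi}. Theorem \ref{th:comp}(c) yields $w^*\le w_*$, so $w$ is continuous. By Theorem \ref{th:ws}, it is a weak $F_0$-solution.
\end{proof}

\subsection{Proofs of Theorems \ref{th:ext} and \ref{th:wp}}

\begin{proof}[Proof of Theorem \ref{th:ext}]
\textbf{Step 1: the solutions $\underline u$ and $\overline u$.}
For $k\ge1$, let $H^\alpha_k(p',s)=\max(H^\alpha(p',s),s-k)$. These Hamiltonians satisfy \eqref{eq:E}, and they satisfy \eqref{eq:C} because they tend to $+\infty$ as $s\to+\infty$. They decrease to $H^\alpha$ locally uniformly. Let $u_k$ be the continuous weak solution for the Hamiltonians $H^\alpha_k$, the junction function $F^+$ and the datum $u_0$. Here $F^+$ is still computed from $H$ and $F_0$.

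The function $u_k$ is a weak $F^+$-subsolution for $H_{k+1}$, so $u_k\le u_{k+1}$ by Theorem \ref{th:comp}. It is also a weak $F^+$-subsolution for $H$. Since $F^+\ge\min(F_0,H_{\min})$, it is a weak $F_0$-subsolution for $H$. Therefore $w=\sup_ku_k$ satisfies $u_1\le w\le\underline u\le u_0+\omega(t)$.

The sequence $(u_k)$ is increasing and its terms are continuous, so $w$ is its lower half-relaxed limit. By stability, $w$ is a weak $F^+$-supersolution for $H$. By \eqref{eq:semi} and Lemma \ref{lem:reg}(iii), it is a strong $F^+$-supersolution. Theorem \ref{th:comp}(a) shows that $\underline u$ lies below every strong $F^+$-supersolution. Hence $\underline u=w$ is the least of them.

Since $F^+\le\Psi$, the function $\underline u$ is a weak $F_0$-supersolution, and so $u_{\min}\le\underline u$. By stability, $\underline u^*$ is a weak $F_0$-subsolution. The statements on $\overline u$ follow by symmetry, and $\underline u\le\overline u$ follows from Theorem \ref{th:comp}.

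\smallskip\noindent\textbf{Step 2: lower bounds for Riemann data.}
We omit $p'$ from the arguments of the Hamiltonians and of the junction functions. Let $\lambda>\Phi(p)$ and $\pi=\pi_\lambda(p)$. We define
$$u(t,x',x)=p'\cdot x'+\begin{cases}
-\lambda t&\text{if }x=0,\\
-\lambda t+\pi^\alpha x&\text{if }x\in J^*_\alpha\text{ and }\pi^\alpha>-\infty,\\
-H^\alpha(p^\alpha)t+p^\alpha x&\text{if }x\in J^*_\alpha\text{ and }\pi^\alpha=-\infty.
\end{cases}$$
In the last case $H^\alpha(p^\alpha)>\lambda$, so $u$ is upper semi-continuous and $u\le u_0-\lambda t$. It is a subsolution on the open branches. At $x=0$ and $t>0$, every element of $D^+u$ has the form $(-\lambda,p',r)$ with $r\ge\pi$. By Lemma \ref{lem:level}, $u$ is a weak subsolution. If $\lambda>F^+(p)=\max(H_-,\Phi)(p)$, then $\pi$ is finite and $u$ is continuous. At $x=0$ we conclude that
$$u_{\max}\ge p'\cdot x'-t\Phi(p),\qquad\underline u\ge p'\cdot x'-tF^+(p).$$

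\smallskip\noindent\textbf{Step 3: upper bounds for Riemann data.}
Let $\lambda<\Phi(p)$. Lemma \ref{lem:level} and \eqref{eq:pi} give $r$ such that $F_0(r)>\lambda$ and $H^\alpha>\lambda$ on $[r^\alpha,q^\alpha]$, where $q^\alpha=\max(r^\alpha,p^\alpha)$. Then $H_{\min}(q)>\lambda$. Moreover $G^\alpha(r^\alpha,q^\alpha)>\lambda$ for all $\alpha$, so $\Phi(q)>\lambda$. Lemma \ref{lem:bar}(i), with $F=\Phi$ and $w=p'\cdot x'+q^\alpha x$, gives $u_{\max}\le p'\cdot x'-\lambda t$ at $x=0$. This proves the formula for $u_{\max}$. Since $\underline u\le u_{\max}$, it also proves the formula for $\underline u$ when $F^+(p)=\Phi(p)$.

In the remaining case, $\lambda:=F^+(p)=H^\beta_-(p^\beta)$ for some $\beta$. Let $v=u_0-\lambda t$ for $x\in J_\beta$, and $v=u_0+Ct$ on the other open branches, where $C\ge\max(|\lambda|,\max_\alpha|H^\alpha(p^\alpha)|)$. This function is lower semi-continuous, and it is a supersolution on the open branches. At $x=0$, every element of $D^-v$ has the form $(-\lambda,p',q)$ with $q^\beta\le p^\beta$. For such $q$ we have $F^+(q)\ge H^\beta_-(q^\beta)\ge\lambda$. So $v$ is a strong $F^+$-supersolution, and $\underline u\le v$ gives the formula for $\underline u$. The formulas for $u_{\min}$ and $\overline u$ follow by symmetry.
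\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wp}]
The uniqueness of continuous weak solutions is contained in Theorem \ref{th:comp}.

(i) Under \eqref{eq:C}, existence is given by Proposition \ref{pro:perron}. Conversely, a continuous weak solution $u$ satisfies $\overline u\le u\le\underline u$, so $\underline u=\overline u$. If one exists for every Riemann datum, Theorem \ref{th:ext} gives $F^-=F^+$. Then \eqref{eq:C} holds by Theorem \ref{th:relax}.

(ii) If $\Phi=\Psi$, then Theorem \ref{th:relax} gives \eqref{eq:C} and $\Phi=\fR F_0=\Psi$. Comparison follows from Theorems \ref{th:ws}(i) and \ref{th:comp}(c), and it implies the uniqueness of weak solutions. Finally, if the weak solution is unique for every Riemann datum, then $u_{\min}=u_{\max}$ for these data. Theorem \ref{th:ext} then gives $\Phi=\Psi$.
\end{proof}

\subsection{Examples}

\paragraph{A point condition on the line.}
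Let $H:\R\to\R$ be continuous, and view $\R$ as a junction with $H^1(s)=H(s)$ and $H^2(s)=H(-s)$. Condition \eqref{eq:C} reads $\liminf_{\pm\infty}H\le\limsup_{\pm\infty}H$, so it always holds. Every monotone condition at the origin therefore selects a unique continuous solution.

\paragraph{Linear transport.}
Let $d=0$ and $H^\alpha(s)=c_\alpha s$ with $c_\alpha\ne0$. Then \eqref{eq:C} holds if and only if at most one $c_\alpha$ is negative. When it fails, uniqueness can be lost on an open set. Take $(c_1,c_2,c_3)=(-1,-1,1)$, with $u_0=x$ on $J_2$ and $u_0=0$ on $J_1\cup J_3$. For any $F_0$, we have $F^+(q)\ge-q^1$ and $F^-(q)\le-q^2$. Hence
$$v=\begin{cases}0&\text{on }J_1\cup J_3,\\x+t&\text{on }J_2^*,\end{cases}\qquad\qquad
w=\begin{cases}0&\text{on }J_1^*,\\x+t&\text{on }J_2,\\(t-x)_+&\text{on }J_3\end{cases}$$
are respectively a strong $F^+$-supersolution and a strong $F^-$-subsolution. On $J_3$, the two weak solutions $\underline u$ and $\overline u$ thus satisfy $\underline u\le0$ and $\overline u\ge(t-x)_+$. This applies in particular to the Kirchhoff condition.

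\paragraph{The role of tangential equicontinuity.}
Let $N=d=1$, $F_0=0$ and $H(p',s)=(1-|p's|)_+$, which violates \eqref{eq:E}. On $\{|x'|<1/2,\ 0\le x<1/64\}$, consider the stationary function $u=(x'-1)x^{1/4}$. It satisfies $|u_{x'}u_x|\ge1$ for $x>0$, and it vanishes at $x=0$. It is therefore a continuous weak solution in this region. Since $u\le0$, the vector $(0,0,0)$ belongs to $D^+u$ at $x=0$. However, $F^+(0,0)\ge H_-(0,0)=1$. So Theorem \ref{th:ws}(ii), which is a local statement, fails without \eqref{eq:E}.

\end{document}
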